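# Optimal sensitivity to $V-A$ breaking in the quark sector in the $\bar B\to D^*\bar\nu_\tau\tau$ decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quark current $\gamma^\mu(1-\alpha\gamma_5)$, Dai and Oset found in a quark model that the difference between the transverse $D^*$ helicities responds to $\alpha$ much more strongly than $F_L^{D^*}$. We determine the largest sensitivity that any normalized observable can have. The form factors are arbitrary apart from two mild inequalities. Let $f$ be the fraction of the width due to the vector current, and $f_-$ its part with negative lepton helicity. Counting $D^*$ helicities would give a Fisher information $4f(1-f)$ per event on $\ln|\alpha|$, which is the quantum limit, but the decay products do not reveal the helicity. We evaluate exactly the information that they do carry and prove that it lies between $3f_--4f^2$ and $3f-4f^2$. The upper bound holds for every $\tau$ decay mode and is an equality for massless leptons. A fully reconstructed event carries about forty times the information of an event used for $F_L^{D^*}$. For leptonic $\tau$ decays we give an observable that needs no $\tau$ reconstruction and gains a factor of about four or more.

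## I. INTRODUCTION

The $D^*$ polarization in $\bar B\to D^*\bar\nu_\tau\tau$ is an established probe of physics beyond the standard model (SM) [1,2]. Belle obtained the longitudinal fraction $0.60\pm0.08\pm0.04$ [3], and LHCb later measured [4]

$$F_L^{D^*}=0.41\pm0.06\pm0.03 .\tag{1}$$

A recent SM value is $0.464\pm0.003$ [5].

Dai and Oset [6] considered the quark current

$$\bar c\,\gamma^\mu(1-\alpha\gamma_5)\,b ,\tag{2}$$

where, in terms of the usual Wilson coefficients, $\alpha=(1+C_{V_L}-C_{V_R})/(1+C_{V_L}+C_{V_R})$. They found that $F_L^{D^*}$ hardly changes with $\alpha$, while the difference between the $M'=-1$ and $M'=+1$ rates changes much more. Their comparison uses a quark model and does not include statistical errors. Moreover, the $D^*$ decay by itself does not distinguish $M'=-1$ from $M'=+1$.

The distributions of the visible particles are known [7–10]. The precision they allow has been estimated numerically for chosen form factors, with optimal observables for $q^2$ spectra [11] and with fits to simulated data [12–14]. The closest studies are Ref. [12], for right-handed currents with light leptons, and Ref. [13], for leptonic $\tau$ decays. Decay distributions have been compared with the quantum limit of precision [15] in other reactions [16,17]. To our knowledge, the best precision allowed by the present reaction has not been obtained analytically, even for light leptons.

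In the present work we obtain it. We show that the Fisher information $I$ on $\ln|\alpha|$ in a completely reconstructed event satisfies

$$3f_--4f^2\;\le\;I\;\le\;3f-4f^2 ,\tag{3}$$

where $f=f_-+f_+$ is the fraction of the width produced by the vector current, split according to the lepton helicity. The form factors enter these bounds only through two integrated rates. The upper bound applies to every analysis of the normalized distribution, including unbinned likelihood fits.

## II. FORMALISM

We work in the $\bar\nu l$ rest frame, with the $z$ axis along the $D^*$ momentum, and neglect electromagnetic corrections. With $q^2$ the squared $\bar\nu l$ invariant mass, we write $r=m_l^2/q^2$ and $d=1-r$.

Let $H_\pm,H_0,H_t$ be the usual helicity amplitudes [1], which are real for real $\alpha$, and put $H_{\parallel,\perp}=(H_-\pm H_+)/2$. Then $H_\perp$ comes from the vector current, while $H_\parallel,H_0,H_t$ are proportional to $\alpha$. Our only assumption on the form factors is

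$$|H_\perp|\le|H_\parallel|,\qquad |H_t|\le|H_0| .\tag{4}$$

The second inequality is not needed for massless leptons. In terms of the recoil $w$, the form factor ratios $R_i$ of Ref. [1] and $\rho=m_{D^*}/m_B$,

$$\frac{H_\perp}{H_\parallel}=\frac{R_1}{\alpha}\sqrt{\frac{w-1}{w+1}},\qquad
\frac{H_t}{H_0}=\frac{(1+\rho)R_0}{1-\rho+(w-1)(1-R_2)}\sqrt{\frac{w-1}{w+1}} .\tag{5}$$

The $\tau$ mode has $w\le1.355$. In the heavy quark limit, $R_i=1$, Eq. (4) therefore holds for $|\alpha|\ge0.39$. It also holds for $|\alpha|\ge0.6$ whenever $0<R_1\le1.5$, $R_2\le0.9$ and $0<R_0\le1.2$, which includes the form factors of Ref. [1].

**1) The distribution.** The decay $D^*\to D\pi$ selects the linear polarization $\mathbf e=(\sin\theta,0,\cos\theta)$ along the $D$ momentum in the $D^*$ frame. The hadronic current is then $(h,\ \mathbf a+i\mathbf b)$, with

$$h=H_t\cos\theta,\qquad \mathbf a=H_\parallel\sin\theta\,\hat{\mathbf x}+H_0\cos\theta\,\hat{\mathbf z},\qquad \mathbf b=H_\perp\sin\theta\,\hat{\mathbf y}.\tag{6}$$

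Since $\mathbf a\cdot\mathbf b=0$, we can choose right-handed axes $1,2,3$ with axis 1 along $\mathbf a$ and axis 2 along $-\mathbf b$. With $a=|\mathbf a|$ and $b=|\mathbf b|$, Eq. (4) gives

$$b^2+h^2\le a^2 .\tag{7}$$

Let $\mathbf n$ be the lepton direction and $\Pi_\pm=(1\pm\boldsymbol\sigma\cdot\mathbf n)/2$. The antineutrino is described by the unit spinor $\eta=\Pi_+\eta$. The left-handed components of a lepton of helicity $\mp\frac12$ carry the factors $\sqrt{E\pm p}$, which are in the ratio $1:\sqrt r$. The lepton is thus produced in the spin state

$$\chi=(\Pi_-+\sqrt r\,\Pi_+)\,v,\qquad v=(h+a\sigma_1-ib\sigma_2)\,\eta .\tag{8}$$

For given momenta and spins of the $\tau$ decay products, the amplitude is proportional to $\xi^\dagger\chi$ for some unit spinor $\xi$. By rotational invariance in the $\tau$ frame, the measure $d\xi$ is uniform. Normalizing it to one, we have

$$d\Gamma=C(q^2)\,dq^2\,\frac{d\Omega_{\mathbf e}}{4\pi}\frac{d\Omega_{\mathbf n}}{4\pi}\,d\xi\;P,\qquad P=2|\xi^\dagger\chi|^2 ,\tag{9}$$

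where $C\propto p_{D^*}\,q^2(1-r)^2$ and $p_{D^*}$ is the $D^*$ momentum in the $B$ frame.

For $\tau$ decays into pions, $\xi$ is fixed by the measured momenta once the $\tau$ direction is known [18]. We call such an event complete. Any other analysis sees Eq. (9) with part of the information averaged out. This includes $D^*\to D\gamma$, where $\mathbf e$ is the direction of the photon magnetic field.

Let $\chi_V$ be the term of $\chi$ proportional to $b$. From Eq. (8),

$$
\begin{aligned}
W&\equiv\chi^\dagger\chi=a^2+b^2+rh^2+2rha\,n_1+2ab\,n_3-d\,(a^2n_1^2+b^2n_2^2),\\
G&\equiv\chi^\dagger\chi_V=b\,(b+an_3-d\,b\,n_2^2)-ib\,n_2\,(rh-d\,a\,n_1),\\
|\chi_V|^2&=b^2(1-d\,n_2^2).
\end{aligned}\tag{10}
$$

We write $\langle\cdots\rangle$ for the average over $\mathbf n$, and $\int d\mu=\Gamma^{-1}\int C\,dq^2\,d\Omega_{\mathbf e}/4\pi$. Then $\langle W\rangle=\frac13(2+r)(a^2+b^2)+rh^2$, which reproduces the standard width, and

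$$f_-=\frac23\int d\mu\;b^2,\qquad f_+=\frac13\int d\mu\;r\,b^2 .\tag{11}$$

**2) The sensitivity.** The mean $\overline O$ of a function $O$ of the event determines $\alpha$ from a large number $N$ of events with the error

$$\frac{\delta\alpha}{|\alpha|}=\frac1{\sqrt{N\,S(O)}},\qquad S(O)=\frac{(d\overline O/d\ln|\alpha|)^2}{\operatorname{Var}O}.\tag{12}$$

A common factor in the amplitudes cancels in normalized distributions, so $-d/d\ln|\alpha|$ can be replaced by $\partial=b\,\partial/\partial b$. The mean of $\partial P/P$ is $2f$, and $\partial\overline O$ is the covariance of $O$ and $\partial P/P$. The Cauchy–Schwarz inequality gives

$$S(O)\le I=\int d\mu\;J-4f^2,\qquad J=\Big\langle\int d\xi\,\frac{(\partial P)^2}{P}\Big\rangle .\tag{13}$$

Equality holds for the optimal observable $O=\partial P/P$ [19,20]. This much is standard, and the task is to evaluate $J$.

With $\psi=\xi^\dagger\chi$ and $\psi_V=\xi^\dagger\chi_V$, we have $(\partial P)^2/P=4|\psi_V|^2+4\,\mathrm{Re}(\psi_V^2\psi^*/\psi)$. Decompose $\chi_V=(G/W)\chi+\chi_\perp$, with $\chi_\perp$ orthogonal to $\chi$. The relative phase of $\xi^\dagger\chi$ and $\xi^\dagger\chi_\perp$ is uniform, so $\chi_\perp$ drops out of the second term:

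$$J=2\langle|\chi_V|^2\rangle+2\,\mathrm{Re}\,\langle G^2/W\rangle .\tag{14}$$

Equation (10) implies

$$(rh-d\,a\,n_1)^2=rh^2+d\,(a^2+b^2+2ab\,n_3)-d^2b^2n_2^2-d\,W .$$

Hence $\mathrm{Re}\,G^2=b^2(Q+d\,n_2^2W)$, where

$$Q=(b+an_3)^2-n_2^2\big[rh^2+d\,(a^2+3b^2+4ab\,n_3)\big]+2d^2b^2n_2^4 ,\tag{15}$$

and

$$J=2b^2\big(1+\langle Q/W\rangle\big).\tag{16}$$

**3) The angular integral.** By homogeneity we set $a=1$. We take $r>0$ and $b^2+h^2<1$. The limiting cases follow by dominated convergence, since $|G^2/W|\le b^2$.

We remove the constraint $\mathbf n^2=1$ by a Laplace transform, as in the spherical model [21]. For $t>0$ and $\mathrm{Re}\,\lambda>d$, Gaussian integration gives

$$\int d^3n\;Q\,e^{-t[W+\lambda(\mathbf n^2-1)]}=\Big(\frac\pi t\Big)^{3/2}\frac{e^{-t\Phi}}{\sqrt\Lambda}\sum_{k=0}^2\frac{Q_k}{(2t)^k},\tag{17}$$

where $\Lambda=\lambda(\lambda-d)(\lambda-d\,b^2)$ and

$$\Phi=1+b^2+rh^2-\lambda-\frac{b^2}{\lambda}-\frac{r^2h^2}{\lambda-d}
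=(1-\lambda)\Big[1-\frac{b^2}{\lambda}-\frac{rh^2}{\lambda-d}\Big].\tag{18}$$

Here $Q_k=O(\lambda^{-k})$ collects the terms of $Q$ with $k$ Wick contractions. The variances of $n_1,n_2,n_3$ are $(\lambda-d)^{-1}$, $(\lambda-d\,b^2)^{-1}$ and $\lambda^{-1}$. Uncontracted factors are evaluated at $n_2=0$, $n_3=-b/\lambda$.

Since $\Phi(1)=0$ and $\Phi'(1)=b^2+h^2-1<0$, we can choose $\lambda_0\in(d,1)$ with $\Phi(\lambda_0)>0$ and $\Phi'(\lambda_0)<0$. Then $W\ge\Phi(\lambda_0)$ on the unit sphere, and $\mathrm{Re}\,\Phi\ge\Phi(\lambda_0)$ on the line $\mathrm{Re}\,\lambda=\lambda_0$. We invert the Laplace transform along this line, multiply by $t^{\nu-1}$ and integrate over $t$. For $\nu>5/2$ all integrals converge absolutely, and

$$\Big\langle\frac Q{W^\nu}\Big\rangle=\frac{\sqrt\pi}{2}\int\frac{d\lambda}{2\pi i\sqrt\Lambda}\sum_k\frac{\Gamma(\nu-k-\frac12)}{2^k\,\Gamma(\nu)}\,Q_k\,\Phi^{k+1/2-\nu}.\tag{19}$$

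Every term falls like $|\lambda|^{-1-\nu}$, so Eq. (19) continues analytically to $\nu=1$.

For $\mathrm{Re}\,\lambda\ge\lambda_0$,

$$\mathrm{Im}\,\Phi=-\mathrm{Im}\,\lambda\,\Big[1-\frac{b^2}{|\lambda|^2}-\frac{r^2h^2}{|\lambda-d|^2}\Big],$$

and the bracket is at least $-\Phi'(\lambda_0)>0$. The only singularity to the right of the contour is therefore the cut $\lambda\ge1$. Folding the contour onto it gives

$$\Big\langle\frac QW\Big\rangle=\frac12\int_1^\infty\frac{[Q]\;d\lambda}{\sqrt{-\Phi\Lambda}},\qquad [Q]\equiv Q_0-\Phi\,Q_1+\tfrac13\Phi^2Q_2 .\tag{20}$$

Now put $\lambda=1/x$ and $\bar x=1-x$, and define

$$X=1-xd,\quad Y=1-b^2xd,\quad Z=1-b^2x-\frac{rh^2x}{X},\quad \epsilon=\frac ZY,\quad g=1+\frac{h^2xd}{X}.\tag{21}$$

The measure in Eq. (20) becomes $dx/\sqrt{\bar xXYZ}$, and

$$[n_3]=-bx,\quad [n_3^2]=b^2x^2+\bar xZ,\quad [n_2^2]=\bar x\epsilon,\quad [n_2^2n_3]=-bx\bar x\epsilon,\quad [n_2^4]=\bar x^2\epsilon^2 .$$

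Substitution in Eq. (15) gives

$$[Q]=\bar x\big\{r\epsilon(1-h^2)+b^2\bar x(1-\epsilon d)(1-2\epsilon d)\big\}.$$

Using $1-\epsilon d=rg/Y$, we arrive at the exact result

$$J=b^2(2+rK),\qquad K=\int_0^1dx\,\sqrt{\frac{\bar xY}{XZ}}\;\frac{T}{Y^2},\qquad T=Z(1-h^2)+b^2\bar x\,g\,(1-2\epsilon d).\tag{22}$$

For general $a$, the arguments $b,h$ of $K$ are replaced by $b/a,h/a$.

**4) Bounds on the integral.** We now prove that

$$0\le K\le1 .\tag{23}$$

The definitions give $X=\bar x+rx$ and

$$XZ-\bar xY=rx(1-b^2-h^2)\ge0 .\tag{24}$$

Thus the square root in Eq. (22) is at most one. They also give $\bar x\le X\le Y$, $0\le\epsilon\le1$ and $gX=1-xd(1-h^2)\le Y$.

For the lower bound we use $1-2\epsilon d\ge-\epsilon$ and $\bar xg\le\bar x+h^2xd$. Then

$$T\ge\epsilon\big[Y(1-h^2)-b^2(\bar x+h^2xd)\big]=\epsilon\big[1-h^2-b^2(\bar x+xd)\big]\ge0 .\tag{25}$$

For the upper bound we write

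$$T=Z(1-h^2)-b^2\bar xg+\frac{2rb^2\bar xg^2}{Y}$$

and compare with its value at $h=0$, which is $T_0=1-b^2+2rb^2\bar x/Y$:

$$T_0-T=\frac{h^2}{X}\Big[X(1-b^2x)+rx(1-h^2)+b^2x\bar xd-2rb^2x\bar xd\,\frac{1+g}{Y}\Big].\tag{26}$$

Since $1-b^2x\ge b^2\bar x$ and $1-h^2\ge b^2$, the first three terms add up to at least $b^2(X\bar x+rx+x\bar xd)=b^2X$. Since $(1+g)/Y\le2/X$ and $4rx\bar x\le(\bar x+rx)^2=X^2$, the subtracted term is at most $b^2X$. Hence $0\le T\le T_0$, and

$$K\le\int_0^1dx\,\Big[\frac{1-b^2}{Y^2}+\frac{2rb^2\bar x}{Y^3}\Big]=\frac{1-b^2+rb^2}{1-b^2d}=1 .\tag{27}$$

This proves Eq. (23). Neither bound can be improved under Eq. (7): $K=1$ for $h=0$, $b=a$, and $K\to0$ for $b\to0$, $|h|\to a$.

## III. RESULTS

We compare four ways of measuring $\alpha$.

**1) Counting helicities.** In any measurement on the final state, the probability of a fully resolved outcome has the form $|\psi|^2$, and $(\partial|\psi|^2)^2/|\psi|^2\le4|\psi_V|^2$. Summing over outcomes gives the quantum limit [15]

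$$S(O)\le I_Q=4f(1-f).\tag{28}$$

At each $q^2$ the $M'=\mp1$ rates are proportional to $(H_\parallel\pm H_\perp)^2$, and the $M'=0$ rate does not contain $H_\perp$. The amplitudes are real, so the inequality is saturated. The three helicity spectra studied in Ref. [6] would therefore be an optimal measurement of $\alpha$, for any form factors, if the helicities could be counted.

**2) All the decay momenta.** Equations (11), (13) and (22) give our main result,

$$\boxed{\,I=3f_-+3\bar Kf_+-4f^2,\qquad 0\le\bar K\le1\,},\tag{29}$$

where $\bar K$ is the average of $K$ with weight $rb^2d\mu$. This proves Eq. (3). No observable built from the decay momenta reaches three quarters of the quantum limit. On the other hand, $f_+\le f/3$, so complete events always provide at least $2f(1-2f)$.

The same calculation gives the information $I_\varphi$ on the phase $\varphi$ of $\alpha$, near real $\alpha$. In this case $\chi_V$ is replaced by $-i\chi_V$, which reverses the sign of the second term of Eq. (14), and the width is stationary. Therefore

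$$I_\varphi=f+3(1-\bar K)f_+,\qquad I+I_\varphi=4f(1-f).\tag{30}$$

The mixed information is proportional to $\langle\mathrm{Im}\,G^2/W\rangle$ and vanishes, because the integrand is odd in $n_2$. The sum rule in Eq. (30) is a trade-off of the kind known in quantum estimation [22]. What is new is how the total is divided.

For massless leptons $f_+=0$, and the optimal errors are exactly

$$\frac{\delta|\alpha|}{|\alpha|}=\frac1{\sqrt{Nf(3-4f)}},\qquad \delta\varphi=\frac1{\sqrt{Nf}} .\tag{31}$$

These can be compared with the simulation of Ref. [12], which has $N=95\,000$ and whose form factors correspond to $f\simeq0.054$. Equation (31) gives $\delta\,\mathrm{Im}\,C_{V_R}=\delta\varphi/2\simeq0.70\%$, and that work finds $0.7\%$. By Eq. (5), the normalization of $R_1$ plays the role of $1/\alpha$. Our limit on its relative error is $0.84\%$, and their SM fit gives $0.9\%$ for $R_1(1)$.

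**3) The longitudinal fraction.** The longitudinal rate is purely axial, so $\partial F_L=-2fF_L$. It is measured through the distribution $\frac12[1+\kappa P_2(\cos\theta)]$, with $\kappa=3F_L-1$, whose information is

$$I_L=\frac{36f^2F_L^2}{\kappa^2}\left[\frac{2\arctan\sqrt{3\kappa/(2-\kappa)}}{\sqrt{3\kappa(2-\kappa)}}-1\right].\tag{32}$$

This is of order $f^2$, whereas Eq. (29) is of order $f$. The insensitivity of $F_L^{D^*}$ found in Ref. [6] thus follows from the smallness of $f$ and does not depend on the quark model.

**4) Leptonic $\tau$ decays.** Here $\mathbf n$ and $\xi$ are not observed. We assume that the $B$ momentum is known, neglect the mass of the daughter electron or muon, and call its momentum $k$. We measure momenta in units of $\sqrt{q^2}$ and take

$$O_\ell=\frac{1-r}{4-r}\,\frac ba\,k_3=\frac{1-r}{4-r}\;\frac{\mathbf k\cdot(\mathbf b\times\mathbf a)}{a^2},\tag{33}$$

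with $\mathbf a$ and $\mathbf b$ evaluated at the value of $\alpha$ being tested.

In the $\tau$ frame the lepton distribution is $y^2[3-2y+(1-2y)\cos\gamma]$, where $y=2E/m_\tau$ and $\gamma$ is the angle to the spin. Let $p$ and $s$ be the $\tau$ momentum and spin four-vectors, and put $\zeta=p+m_\tau s$. Averaging over the $\tau$ decay amounts to the replacements

$$k_3\to\frac{8p_3-\zeta_3}{20},\qquad k_3^2\to\frac2{45}\big(5p_3^2+r-p_3\zeta_3\big),\tag{34}$$

with $p_3=(1-r)n_3/2$.

In the $\tau$ frame $W\zeta^\mu=\sqrt r\,\chi^\dagger\sigma^\mu\chi$. The boost to the $\bar\nu l$ frame takes $\chi$ into $r^{1/4}v$, so

$$W\zeta_3=r\,v^\dagger\sigma_3v=r\big[(h^2-a^2-b^2)n_3-2hb\,n_1-2ab\big].\tag{35}$$

With $u=4+3r+4r^2+r^3$, the averages over $\mathbf n$ are

$$\langle Wk_3\rangle=\frac{(4-r)\,ab}{30},\qquad
\langle Wk_3^2\rangle=\frac{u\,(a^2+b^2)+(u-4+4r^3)\,h^2}{270}\le\frac{u\,a^2}{135},\tag{36}$$

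where the last step uses Eq. (7). We also have

$$2(4-r)^2-7(1-r)u=(1-2r)^2(4+5r)+r(2-r+r^2+7r^3)\ge0 ,$$

so that $(1-r)u/(4-r)^2\le2/7$. Equation (11) now gives

$$\overline{O_\ell}=\frac{f_--2f_+}{20},\qquad \overline{O_\ell^2}\le\frac{f_--2f_+}{315}.$$

With the weight in Eq. (33) held fixed, the unnormalized mean is linear in the vector amplitude. Hence $\partial\overline{O_\ell}=(1-2f)\overline{O_\ell}$, and

$$S(O_\ell)\ge\frac{63}{80}\,(1-2f)^2\,(f_--2f_+).\tag{37}$$

This is again of order $f$. The advantage over $F_L^{D^*}$ survives the loss of three neutrinos.

To obtain numbers we use Eqs. (2.4), (2.6) and (2.8) of Ref. [5]. For real $C_{V_R}$, with the other new couplings zero, they give

$$\frac{\Gamma}{\Gamma_{\rm SM}}=1+C_{V_R}^2-1.83\,C_{V_R},\qquad
\frac{P_\tau\,\Gamma}{\Gamma_{\rm SM}}=-0.497\,\big(1+C_{V_R}^2-1.79\,C_{V_R}\big),\tag{38}$$

where $P_\tau$ is the longitudinal $\tau$ polarization. We separate the terms proportional to $(1+C_{V_R})^2$ and $(1-C_{V_R})^2$. This gives $f=0.0425$, $f_-=0.0343$ and $f_+=0.0082$ in the SM.

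For other values of $\alpha$, $f$ is replaced by $f/[f+\alpha^2(1-f)]$, the ratios $f_\pm/f$ are unchanged, and $F_L\propto1-f$. The results are shown in Table I.

**TABLE I.** The error $\sqrt N\,\delta\alpha/\alpha$ for different values of $\alpha$. The entries inherit an uncertainty of order 10% from Eq. (38).

| $\alpha$ | 0.8 | 1.0 | 1.2 | 1.5 |
|---|---|---|---|---|
| $F_L^{D^*}$, Eq. (32) | 13 | 19 | 27 | 42 |
| $O_\ell$, Eq. (37) | ≤ 7.9 | ≤ 9.3 | ≤ 10.7 | ≤ 13.0 |
| Complete events, Eq. (29) | 2.4–2.7 | 2.9–3.2 | 3.4–3.8 | 4.2–4.7 |
| Quantum limit, Eq. (28) | 2.0 | 2.5 | 2.9 | 3.6 |

For given $f_\pm$, the two bounds of Eq. (3) fix the optimal error to within $\pm6\%$. At $\alpha=1$, a measurement of $F_L^{D^*}$ needs 36 to 46 times as many events as the optimal analysis of complete events. It needs at least about 4.5 times as many as $O_\ell$.

These errors are statistical and refer to an ideal detector with known form factors. In particular, $|\alpha|$ is determined only relative to $R_1$, which must be supplied by theory, as stressed in Ref. [12]. Finite resolution and additional fitted parameters can only reduce the information, so the upper bound of Eq. (3) remains valid in their presence. The lower bound requires the $\tau$ direction. For leptonic $\tau$ decays we have not found the exact optimum, which lies between Eqs. (37) and (29).

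## IV. SUMMARY

We have determined the statistical reach of $\bar B\to D^*\bar\nu_\tau\tau$ for $V-A$ breaking in the quark sector, for all form factors that obey Eq. (4). The helicity spectra advocated by Dai and Oset saturate the quantum limit $4f(1-f)$, but the decay momenta cannot deliver all of that information. Their content is given exactly by Eqs. (22) and (29). It lies between $3f_--4f^2$ and $3f-4f^2$, and equals the latter for massless leptons.

Near the SM, no analysis of the normalized distribution can do better than $\delta\alpha/\alpha\simeq2.9/\sqrt N$, and complete events reach about $3.2/\sqrt N$ or better. The lepton moment of Eq. (33) reaches about $9/\sqrt N$ or better without the $\tau$ direction, compared with $19/\sqrt N$ for $F_L^{D^*}$.
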